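\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\zz}{\mathfrak z}
\newcommand{\Lb}{\overline L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Bertini theorem for pairs of small sections\\ on arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lb$ be an ample hermitian line bundle on a regular projective
arithmetic surface of any genus. We determine the limiting probability,
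as $d\to\infty$, that two sections of $\Lb^{\,d}$ of norm at most $1$ meet
transversally above every prime, and we show that it is positive. We do
the same for the probability that their intersection has squarefree
order. The results are unconditional.

In particular, two random integral binary forms of large degree and
exponentially bounded size have squarefree resultant with probability
approximately $32.6\%$.
\end{abstract}

\section{Introduction}

In this paper we determine how often two small sections of a high power
of an ample hermitian line bundle on an arithmetic surface cut out a
regular subscheme.

Over a finite field, the probability that a hypersurface section of large
degree is smooth was found by Poonen~\cite{Po}, and the corresponding
probability for complete intersections by Bucur and Kedlaya~\cite{BK}.
Over $\Z$, Poonen obtained an analogue assuming the $abc$ conjecture, in
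which the coefficients tend to infinity before the degree does. With the
limits in that order and forms ordered by height, the projective line was
treated unconditionally by Bhargava, Shankar, and Wang~\cite{BSW}.

The direct analogue of the finite field problem, however, is to consider
the sections of norm at most $1$ and to let only the degree grow. In this
setting Charles~\cite{Ch} proved that almost all divisors are
irreducible. Xiaozong Wang~\cite{Wa} found the proportion of divisors of
degree $d$ having no singular point above any prime
$p\leq e^{\varepsilon d}$. The larger primes are the obstacle. Squarefree
sieves for a fixed polynomial, even conditional ones, do not address them,
because the relevant polynomial changes with $d$. We treat all primes in
the case of two sections on an arithmetic surface. To our knowledge, it
was not previously known in this case that the limiting probability
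exists, or that its lower limit is positive. We do not settle the
corresponding problem for a single section.

Throughout, $X$ is a regular integral scheme of dimension $2$, projective
and flat over $\Z$, whose generic fibre is geometrically connected of
genus $g$. We fix an \emph{ample} hermitian line bundle $\Lb$ on $X$.
This means that $L$ is ample, that its metric is smooth, invariant under
complex conjugation and of positive curvature, and that for all large $j$
the lattice $\Lambda_j=H^0(X,L^j)$ has a basis of sections of sup norm
$\|\cdot\|$ less than $1$. Put
\[
B_j(R)=\{\sigma\in\Lambda_j:\|\sigma\|\leq R\},\qquad B_j=B_j(1).
\]
The \emph{density} of a property of pairs of small sections is the limit,
as $d\to\infty$, of the proportion of $(s,t)\in B_d\times B_d$ having that
property. We write $V(s,t)$ for the scheme $s=t=0$, and $q_x$ for the
order of the residue field $k(x)$ of a closed point $x\in X$.

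\begin{theorem}\label{thm:regular}
The density of pairs of small sections for which $V(s,t)$ is finite and
regular exists and is equal to
\[
\prod_{x}\bigl(1-q_x^{-3}-q_x^{-4}+q_x^{-5}\bigr)>0,
\]
where $x$ runs over the closed points of $X$.
\end{theorem}

The local factor is the one found in \cite{BK} for two curves on a
surface over a finite field.

When $V(s,t)$ is finite, let $N(s,t)$ be the order of its ring of
functions. If $N(s,t)$ is squarefree then $V(s,t)$ is regular, but not
conversely. For a prime $p$, define
\[
\lambda_X(p)=\Bigl(1+\frac{p-1}{p^3}\,\#X(\F_p)\Bigr)
\prod_{x\mid p}\bigl(1-q_x^{-2}\bigr).
\]

\begin{theorem}\label{thm:squarefree}
The density of pairs of small sections for which $V(s,t)$ is finite and
$N(s,t)$ is squarefree exists and is equal to $\prod_p\lambda_X(p)>0$.
\end{theorem}

On the projective line this becomes a statement about resultants.

\begin{corollary}\label{cor:res}
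Fix $C>1$. Let $f_1,f_2$ be chosen independently and uniformly among the
integral binary forms $f$ of degree $d$ that satisfy $|f(z_0,z_1)|\leq C^d$
for all complex $z_0,z_1$ with $|z_0|^2+|z_1|^2=1$. As $d\to\infty$, the
probability that $\mathrm{Res}(f_1,f_2)$ is squarefree tends to
\[
\prod_p\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1{p^2}\Bigr)
\Bigl(1+\frac1p-\frac1{p^3}\Bigr)\approx 32.6\%.
\]
\end{corollary}

\medskip
Let us outline the proof. Call $(s,t)$ \emph{simple at $p$} if
$V(s,t)\times\Spec\Z_{(p)}$ is empty or isomorphic to $\Spec\F_p$. Any
fixed set of primes can be handled by the closed point sieve of
\cite{Po}. Both theorems therefore rest on the following tail estimate.

\begin{theorem}\label{thm:tail}
For every $M\geq2$,
\[
\limsup_{d\to\infty}\
\frac{\#\{(s,t)\in B_d^2:(s,t)\text{ is not simple at some }p>M\}}{\#B_d^2}
=O(1/M),
\]
where the implied constant depends only on $X$ and $\Lb$.
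\end{theorem}

Let $\nu=\Lb^{\,2}>0$ be the arithmetic self-intersection number. Then
$N(s,t)\leq e^{\nu d^2}$, while $B_d$ has $e^{\nu d^2/2+o(d^2)}$ elements.
Thus the primes in question can be about as large as $\#B_d$, whereas
small sections equidistribute modulo $p^2$ only for $p\leq e^{\varepsilon d}$.

We fix $s$, with divisor $D$. If $p^2\mid N(s,t)$, then $t$ vanishes on a
subscheme $Q\subset D$ of order at least $p^2$. To sum over $p$, we need
the small sections to take more than $p^{1+c}$ values on $Q$. A bound of
Clifford type (compare \cite{Gr}) gives only about $p$ values, which is
not enough. Our main step, Theorem~\ref{thm:hilbert}, supplies the extra
power of $p$ for every $Q$ as long as $\log p\leq(1-\eta)\nu d^2/2$.

To prove it, we enclose $Q$ in a complete intersection $V(s,w)$, where
$w$ is a small section of low degree $k$. In degrees slightly above $d+k$,
the small sections take every value on $Q$. We then descend to degree
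$d$. The descent uses arithmetic forms of two classical devices for
Hilbert functions of finite schemes (see \cite{EGH}): Castelnuovo's pencil
trick, and restriction to a general curve.

For the remaining primes, $N(s,t)$ is a square times a small cofactor.
Following an idea that goes back to Erd\H{o}s~\cite{Er} and
Hooley~\cite{Ho}, we fix the cofactor and sieve. We move $t$ along a line
of sections that all remain divisible by the cofactor, and show that the
quotient is rarely a square.

\medskip
Section~\ref{sec:random} collects the results that we quote and describes
a typical small section. Section~\ref{sec:hilbert} contains the lower
bound for Hilbert functions. We prove Theorem~\ref{thm:tail} in
Section~\ref{sec:tail}, and we deduce the main theorems in
Section~\ref{sec:main}.

\section{The distribution of a random small section}\label{sec:random}

Let $\delta$ be the degree of $L$ on the generic fibre, and let $r_j$ be
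the rank of $\Lambda_j$. Implied constants depend only on $X$ and $\Lb$
unless stated otherwise.

\subsection{Results from Arakelov theory}

We use the following known facts. There are $\kappa>0$ and $j_0$ such that
(A1) and (A2) hold for all $j\geq j_0$.

\begin{itemize}
\item[(A1)] The bundle $L^j$ is very ample, $H^1(X,L^j)=0$, and
$r_j=\delta j+1-g\geq\delta j/2$. The lattice $\Lambda_j$ has a basis of
sections of norm at most $e^{-2\kappa j}$ \cite[\S2.1]{Ch}, and
$r_j\leq e^{\kappa j}$. We call this the \emph{short basis}. In
particular, every point of $\Lambda_j\otimes\R$ is within $e^{-\kappa j}$
of $\Lambda_j$.

\item[(A2)] The Bergman function of $L^j$ on $X(\C)$ is $\asymp j$
\cite{Bo,Ti}. Hence $\|\sigma\|\ll\sqrt j\,\|\sigma\|_{L^2}$ for
holomorphic $\sigma$, and for each $z\in X(\C)$ there is
$\sigma_z\in\Lambda_j\otimes\R$ with $\|\sigma_z\|\leq1$ and
$|\sigma_z(z)|\gg1$. By H\"ormander's estimate \cite[Ch.~VIII]{De}, every
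smooth $L^j$-valued $(0,1)$-form $\alpha$ equals $\bar\partial h$ for a
smooth section $h$ with $\|h\|_{L^2}\ll\|\alpha\|_{L^2}$.

\item[(A3)] (Arithmetic Hilbert--Samuel theorem; see \cite[\S2.2]{Ch}.)
We have $\log\#B_j=\nu j^2/2+o(j^2)$.

\item[(A4)] (See \cite{BGS}.) The divisor of a nonzero $\sigma\in\Lambda_j$
has height $j\nu+\int\log|\sigma|\,c_1(\Lb)\geq0$, so that
$\|\sigma\|\geq e^{-j\nu/\delta}$. If $\sigma'\in\Lambda_k$ and
$V(\sigma,\sigma')$ is finite, then
\[
\log N(\sigma,\sigma')=jk\nu+k\int_{X(\C)}\log|\sigma|\,c_1(\Lb)
+\sum_{\sigma(z)=0}\log|\sigma'(z)|,
\]
where the $\delta j$ complex zeros of $\sigma$ are counted with
multiplicity.

\item[(A5)] (Charles \cite[Theorem 1.5]{Ch}.) The proportion of
$\sigma\in B_j$ whose divisor is an integral scheme tends to $1$. Such a
divisor is the spectrum of an order in a number field of degree $\delta j$.
\end{itemize}

Let $v_j$ be the volume of the unit ball of $\Lambda_j\otimes\R$ when
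$\Lambda_j$ has covolume $1$. By (A1), for $j\geq j_0$ and $R\geq1$,
\begin{equation}\label{eq:vol}
(R-e^{-\kappa j})^{r_j}v_j\leq\#B_j(R)\leq(R+e^{-\kappa j})^{r_j}v_j .
\end{equation}
Thus $\#B_j(1+1/j)\ll\#B_j$. Together with (A3), we also get
\begin{equation}\label{eq:HS}
\log\#B_j(e^\tau)=\nu j^2/2+\delta j\tau+o(d^2)
\end{equation}
as $d\to\infty$, uniformly for $0\leq j\leq3d$ and $0\leq\tau\leq2d$.

\subsection{Equidistribution}

Distances between probability distributions are in total variation.

\begin{lemma}\label{lem:shift}
Let $j$ be large and let $\sigma$ be uniformly distributed in $B_j$.
\begin{itemize}
\item[\rm(a)] If $v\in B_j(1/j)$, the distributions of $\sigma$ and
$\sigma+v$ are at distance $O(j\|v\|+je^{-\kappa j})$.
\item[\rm(b)] For $m\geq1$, the class of $\sigma$ in $\Lambda_j/m\Lambda_j$
is at distance $O(jme^{-\kappa j})$ from uniform.
\item[\rm(c)] For each $z\in X(\C)$, the probability that
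$|\sigma(z)|<j^{-10}$ is $O(j^{-4})$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $B_j$ and $B_j+v$ lie in $B_j(1+\|v\|)$, so (a) follows from
\eqref{eq:vol}. Each class modulo $m$ has a representative of norm at
most $me^{-\kappa j}$, and averaging (a) over these gives (b).

For (c), take $v\in\Lambda_j$ within $e^{-\kappa j}$ of $j^{-9}\sigma_z$.
The events $|(\sigma+iv)(z)|<j^{-10}$, for $1\leq i\leq j^4$, are
disjoint. By (a), the probability of each differs by $O(j^{-4})$ from the
probability that we want to bound.
\end{proof}

\begin{lemma}\label{lem:points}
{\rm(a)} For some $a\geq1$ there are $y_0,y_1\in\Lambda_a$ with no common
zero on $X$. Consequently each fibre $X_{\F_p}$ has $O(1)$ components and
$O(p^f)$ closed points of degree $f$.

{\rm(b)} There is $c_1>0$ such that, for all large $j$ and every closed
point $x$ above $p$, the sections in $\Lambda_j$ take at least
$\min\{q_x,p^{c_1j}\}$ values at $x$.
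\end{lemma}

\begin{proof}
(a) By (A5), some section $y$ of a power of $L$ has an integral divisor
$\Gamma$. The Picard group of $\Gamma$ is finite, so $L^a|_\Gamma$ is
trivial for a large multiple $a$ of the degree of $y$. Let $y_1$ lift a
generator, and let $y_0$ be the power of $y$ of degree $a$. Then
$(y_0:y_1)$ is a finite flat morphism to $\PP^1_\Z$, which gives the
bounds.

(b) This is the argument of \cite[Lemma 2.5]{Po}. Trivialize $L^{j_0}$ at
$x$ by a global section. The image of $\Lambda_{j_0}$ then contains $1$
and generates the ring $k(x)$. So the spans of its successive powers
increase strictly until they fill $k(x)$. Now multiply by a section of
degree between $j_0$ and $2j_0$ that does not vanish at $x$.
\end{proof}

\subsection{Typical sections}

We call $s\in B_d$ \emph{typical} if:
\begin{itemize}
\item[(T1)] $D=\dv(s)$ is integral;
\item[(T2)] its function field $K$ has no subfields other than $\Q$ and $K$;
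\item[(T3)] $\int\log|s|\,c_1(\Lb)\geq-d^{2/3}$.
\end{itemize}
We put $n=\delta d=[K:\Q]$.

\begin{proposition}\label{prop:typical}
The proportion of typical sections in $B_d$ tends to $1$. If $s$ is
typical, then $\log|\disc D|\ll d^2$.
\end{proposition}

\begin{proof}
Property (T1) is (A5).

For (T2), let $p$ be a prime of good reduction and let $f$ be a prime in
$(n/2,3n/4)$. By Weil's bound, $X_{\F_p}$ has at least $p^f/(2f)$ closed
points of degree $f$. By Riemann--Roch, a uniform element of
$\Lambda_d/p\Lambda_d=H^0(X_{\F_p},L^d)$ is nonzero and vanishes at a given
one of them with probability at least $p^{-f}/2$. These events are
disjoint, since $f>n/2$. So one of them occurs with probability at least
$\sum_f1/(4f)\gg1/\log d$.

Apply this to all good primes $p\leq(\log d)^2$, using
Lemma~\ref{lem:shift}(b). With probability $1-o(1)$, the scheme $D$ has a
closed point of prime degree $f>n/2$. Then $f$ divides the residue degree
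of a prime of $K$. If there were a field strictly between $\Q$ and $K$,
this residue degree would be a product of two integers that are at most
$n/2$, which is impossible.

For (T3), let $\mu=c_1(\Lb)/\delta$ and $I=\int\log|s|\,d\mu$. The function
$\log|s|-I$ is a sum of $n$ Green functions for $\mu$, so it has mean zero
and $L^2$ norm $O(d)$. By Lemma~\ref{lem:shift}(c), with probability
$1-o(1)$ the set where $|s|<d^{-10}$ has measure at most $1/d$. The
integral of $\log|s|-I$ over this set, and hence over its complement, is
then $O(\sqrt d)$. Therefore $I\geq-O(\sqrt d)$.

Finally, $H^0(D,L^{2d})$ is a quotient of $\Lambda_{2d}$. It is therefore
generated by elements of norm at most $1$, and has covolume at most
$n^{O(n)}$. This covolume equals $|\disc D|^{1/2}e^{-2dh}$, up to a factor
$e^{O(n)}$ depending on normalizations, where $h\leq d\nu$ is the height
of $D$.
\end{proof}

\section{A lower bound for arithmetic Hilbert functions}\label{sec:hilbert}

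In this section $d$ is large, $s\in B_d$ is typical, and $Q$ is a finite
closed subscheme of $D=\dv(s)$ whose ring of functions has order $e^{2u}$.
All estimates are uniform in $s$ and $Q$. Let $H_j(R)$ be the cardinality
of the image of $B_j(R)$ in $H^0(Q,L^j)$. Our goal is the following.

\begin{theorem}\label{thm:hilbert}
For every $\eta\in(0,1)$ there is $c>0$ with the following property for
all large $d$. If $Q$ has at most two points and $u\geq\kappa d/4$, then
\[
\log H_d(1/d)\geq(1+c)\min\{u,\ (1-\eta)\nu d^2/2\}.
\]
\end{theorem}

\subsection{Enclosing $Q$ in a complete intersection}

Let $Z_j(R)$ be the number of elements of $B_j(R)$ that vanish on $Q$.
Adding these to representatives of the image gives
\begin{equation}\label{eq:HZ}
H_j(R)\,Z_j(R')\leq\#B_j(R+R').
\end{equation}
For $T\geq1$, a maximal $R$-separated subset of $B_j(TR)$ has at most
$(2T+1)^{r_j}$ elements, by comparing volumes. Hence
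\begin{equation}\label{eq:cover}
H_j(TR)\leq(3T)^{r_j}H_j(R).
\end{equation}

\begin{lemma}\label{lem:w}
Let $0\leq k<d$. Suppose that a nonzero $w\in B_k(2e^{\kappa d/4})$
vanishes on $Q$. Then $V(s,w)$ is finite, and:
\begin{itemize}
\item[\rm(a)] $H_j(r_j)=e^{2u}$ for $j\geq d+k+j_0$;
\item[\rm(b)] $H_j(T/d)\leq(5T)^{\delta k}H_j(1/d)$ for $j\geq k+d/2$ and
$T\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $D$ is integral and $k<d$, the section $w$ does not vanish on $D$.
So $V(s,w)$ is finite.

(a) The map $\Lambda_j\to H^0(Q,L^j)$ is surjective, because
$H^1(X,L^{j-d})=0$ and $D$ is affine. Its kernel contains
$s\Lambda_{j-d}+w\Lambda_{j-k}$. This subgroup has full rank, by the Koszul
complex of $(s,w)$ on $X_\Q$ and the vanishing of $H^1(X,L^{j-d-k})$. By
(A1) it is generated by sections of norm at most $1$. So each of its
cosets meets $B_j(r_j)$.

(b) The space $(\Lambda_j/w\Lambda_{j-k})\otimes\R$ has dimension
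$\delta k$. Give it the quotient norm. There is a subset of $B_j(T/d)$,
with at most $(4T+1)^{\delta k}$ elements, such that each
$\sigma\in B_j(T/d)$ is within $1/(2d)$ of one of its elements $\sigma_0$
in this norm. By (A1) there is then $h\in\Lambda_{j-k}$ with
\[
\|\sigma-\sigma_0-wh\|\leq1/(2d)+\|w\|e^{-\kappa d/2}\leq1/d .
\]
As $wh$ vanishes on $Q$, the bound follows.
\end{proof}

\subsection{Subschemes of small order}

\begin{proposition}\label{prop:small}
There is $\varepsilon_1>0$ such that, if
$\kappa d/4\leq u\leq\varepsilon_1d^2$, then $\log H_d(1/d)\geq5u/4$.
\end{proposition}

\begin{proof}
Let $a,y_0,y_1$ be as in Lemma~\ref{lem:points}. Let $k$ be the least
multiple of $a$ with $k\geq j_0$ and $\delta\kappa kd/8>2u$. Then
$k\ll u/d$, and we take $\varepsilon_1$ small enough that $k\leq d/10$.
The short basis shows that
\[
\#B_k(e^{\kappa d/4})\geq e^{r_k\kappa d/4}>e^{2u}.
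\]
So two of these sections agree on $Q$, and their difference $w$ satisfies
the hypothesis of Lemma~\ref{lem:w}.

Put $b=2k$ and $Y_i=y_i^{b/a}$. Let $j\in\{d,d-b\}$. We claim that every
$f\in B_{j+b}$ can be written as
\begin{equation}\label{eq:division}
f=Y_0g_0+Y_1g_1,\qquad g_0,g_1\in B_j(R),\qquad R=d\,e^{O(b)} .
\end{equation}
Indeed, the smooth sections
$\gamma_i=\overline{Y_i}f/(|Y_0|^2+|Y_1|^2)$ solve the equation. As $f$ is
holomorphic, we have
$(\bar\partial\gamma_0,\bar\partial\gamma_1)=(Y_1\alpha,-Y_0\alpha)$ for an
$L^{j-b}$-valued form $\alpha$ with $|\alpha|\leq e^{O(b)}$. Solve
$\bar\partial h=\alpha$ as in (A2). Then $(\gamma_0-Y_1h,\gamma_1+Y_0h)$ is
a holomorphic solution of sup norm at most $d\,e^{O(b)}$, and so is its
real part.

An integral solution also exists, because $Y_0,Y_1$ have no common zero on
$X$ and $H^1(X,L^{j-b})=0$. The two solutions differ by $(Y_1h',-Y_0h')$
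with $h'\in\Lambda_{j-b}\otimes\R$. Rounding $h'$ to a lattice point gives
\eqref{eq:division}.

We may suppose that $\|Y_i\|\leq R$. For each class in the image of
$B_{j+b}(1/d)$, fix a representative $f$ and a decomposition
\eqref{eq:division}. For $h\in B_{j-b}(1/d)$, the restriction to $Q$ of
\[
(g_0+Y_1h,\ g_1-Y_0h)\in B_j(2R)^2
\]
determines $f|_Q$, and then $h|_Q$. Thus
$H_{j+b}(1/d)H_{j-b}(1/d)\leq H_j(2R)^2$.

Write $\phi_j=\log H_j(1/d)\geq0$. By Lemma~\ref{lem:w} there is
$E\ll k(k+\log d)$ such that
\[
\phi_{d+b}\geq2u-E,\qquad
2\phi_d\geq\phi_{d+b}+\phi_{d-b}-E,\qquad
2\phi_{d-b}\geq\phi_d-E .
\]
Hence $\phi_d\geq(4u-5E)/3$. Finally
$E\ll u(\varepsilon_1+d^{-1}\log d)$, so $E\leq u/20$ when $\varepsilon_1$
is small and $d$ is large.
\end{proof}

\subsection{Subschemes of large order}

When $u\asymp d^2$, the error $E$ above is too large. We descend instead
by restricting to a curve of small degree, chosen in terms of $s$ and $w$.

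\begin{lemma}\label{lem:curve}
Fix $m\geq3$. Let $d$ be large in terms of $m$, and put
$b=\lceil d/m\rceil$. Let $0\leq k<d$ and $0\neq w\in B_k(2)$. Then there
is $\ell\in B_b$ such that:
\begin{itemize}
\item[\rm(i)] $\Gamma=\dv(\ell)$ is integral and different from $D$;
\item[\rm(ii)] $\|h\|\leq d^{12}\|\ell h\|$ for all $h\in\Lambda_i$ with
$0\leq i\leq3d$;
\item[\rm(iii)] $\log N(s,\ell)\geq\nu bd-o(d^2)$;
\item[\rm(iv)] the ring of functions of $V(s,w,\ell)$ has order at most
$e^{\nu b^2/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $i\leq3d$, choose $r_i$ points of $X(\C)$ at which the absolute
value of the evaluation determinant of a basis of $\Lambda_i$ is maximal.
By Cramer's rule, the norm of $h\in\Lambda_i$ is at most $r_i$ times its
largest absolute value at these points.

By Lemma~\ref{lem:shift}(c), a random $\ell\in B_b$ satisfies
$|\ell|\geq d^{-10}$ at all these $O(d^2)$ points, and at the complex zeros
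of $s$, with probability $1-o(1)$. This implies (ii). By (A4) and (T3), it
also implies (iii). In view of (A5), properties (i)--(iii) therefore hold
with probability $1-o(1)$.

Let $T=32m^2$. Let $\Lambda'\subset\Lambda_b$ consist of the sections that
vanish at the finitely many points $x$ with $q_x\leq T$. Its index is
$O_m(1)$, so it is generated by sections of norm $O_m(e^{-\kappa b})$. Fix
a coset of $\Lambda'$ whose elements vanish at none of these points. One
exists by Serre vanishing, and it contains a proportion $\gg_m1$ of $B_b$
by Lemma~\ref{lem:shift}(b). From now on, choose $\ell\in B_b$ uniformly
in this coset.

Let $q_x>T$. Some section of degree $O_m(1)$ vanishes at all the points
above but not at $x$. So by Lemma~\ref{lem:points}(b), the elements of
$\Lambda'$ take at least $T$ values at $x$. Sums of at most $T$ generators
already take $T$ values. Shifting by these sums and using
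Lemma~\ref{lem:shift}(a), we see that $\ell(x)=0$ with probability at most
$2/T$.

Let $Y=V(s,w)$. By (A4), $\log N(s,w)\leq2\nu d^2$. The logarithm of the
order in (iv) is at most
\[
\sum_{x\in Y,\ \ell(x)=0}\log\#\OO_{Y,x},
\]
whose expectation is at most $4\nu d^2/T\leq\nu b^2/8$. So (iv) holds with
conditional probability at least $3/4$, and some $\ell$ has all four
properties.
\end{proof}

We write $\xi_+=\max\{\xi,0\}$.

\begin{proposition}\label{prop:large}
Suppose that a nonzero $w\in B_k(2)$ vanishes on $Q$, where $0\leq k<d$.
Then, uniformly in $k$, $w$ and $0\leq\tau\leq d$,
\[
\log H_d(e^\tau)\geq2u-\frac{(\nu k-\delta\tau)_+^2}{2\nu}-o(d^2).
\]
\end{proposition}

\begin{proof}
Fix a large $m$, and take $b,\ell,\Gamma$ as in Lemma~\ref{lem:curve}. The
constants implied by $O$ below do not depend on $m$. Terms $o(d^2)$ may be
absorbed in $O(b^2)$, since $d$ is large in terms of $m$. Put $R=e^\tau$.

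Let $d+b\leq j\leq3d$ and $0\leq\tau'\leq\tau$. Consider
\[
\Sigma=\ell B_{j-b}(R)+sB_{j-d}(R)+wB_{j-k}(e^{\tau'})\subset B_j(4R).
\]
Since $s$ and $w$ vanish on $Q$, the elements of $\Sigma$ have at most
$H_{j-b}(R)$ restrictions to $Q$. So $\#\Sigma\leq H_{j-b}(R)Z_j(8R)$. On
the other hand, $\#\Sigma\geq\#B_{j-b}(R)\cdot\#(\Sigma|_\Gamma)$. By
\eqref{eq:HZ} and \eqref{eq:HS},
\begin{equation}\label{eq:step}
\log\frac{H_j(R)}{H_{j-b}(R)}\leq\log\frac{\#B_j(9R)}{\#\Sigma}
\leq b(\nu j+\delta\tau)-\log\#(\Sigma|_\Gamma)+O(b^2).
\end{equation}
In particular, the left side is always at most $O(bd)$.

Suppose now that $j\leq d+k-b$, and choose
\[
\tau'=\min\{\tau,\ \nu(d+k-j-b)/\delta\}.
\]
We claim that, for $\alpha\in\Lambda_{j-d}$ and
$\beta\in B_{j-k}(2e^{\tau'})$, a relation $s\alpha+w\beta=0$ on $\Gamma$
forces $\alpha|_\Gamma=\beta|_\Gamma=0$. As $\Gamma$ is integral, it is
enough to treat $\beta$.

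Let $A$ be the finite ring of functions of $V(s,\ell)$, and trivialize $L$
on it. Then $\beta A$ is killed by $w$, so $\#(\beta A)\leq\#(A/wA)$. If
$\beta|_\Gamma\neq0$, then (iii) and (iv) give
\[
\log N(\ell,\beta)\geq\log\#(A/\beta A)\geq\nu bd-\nu b^2/2-o(d^2).
\]
But (A4) and the choice of $\tau'$ give
\[
\log N(\ell,\beta)\leq\nu b(j-k)+\delta b(\tau'+1)\leq\nu bd-\nu b^2+\delta b.
\]
This contradiction proves the claim. It follows that
\[
\#(\Sigma|_\Gamma)=\#\bigl(B_{j-d}(R)|_\Gamma\bigr)\cdot
\#\bigl(B_{j-k}(e^{\tau'})|_\Gamma\bigr).
\]
A section that vanishes on $\Gamma$ is divisible by $\ell$. So for
$b\leq i\leq3d$ and $0\leq\rho\leq d$, property (ii) and \eqref{eq:HS} give
\[
\log\#\bigl(B_i(e^\rho)|_\Gamma\bigr)\geq
\log\frac{\#B_i(e^\rho)}{\#B_{i-b}(2d^{12}e^\rho)}
=b(\nu i+\delta\rho)+O(b^2).
\]
Substituting in \eqref{eq:step}, we obtain
\[
\log\frac{H_j(R)}{H_{j-b}(R)}\leq b\bigl(\nu(d+k-j)-\delta\tau'\bigr)+O(b^2)
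\leq b\bigl(\nu(d+k-j)-\delta\tau\bigr)_++O(b^2).
\]

Now sum over $j=d+b,d+2b,\dots,J$, where $J$ is the first term that is at
least $d+k+b$. At most three terms exceed $d+k-b$, and for these we use
the bound $O(bd)$. The result is
\[
\log H_J(R)-\log H_d(R)\leq\frac{(\nu k-\delta\tau)_+^2}{2\nu}+O(d^2/m).
\]
By Lemma~\ref{lem:w}(a) and \eqref{eq:cover}, we have
$\log H_J(R)\geq2u-O(d\log d)$. Since $m$ was arbitrary, the proposition
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilbert}}

By Proposition~\ref{prop:small} we may assume that $u\geq\varepsilon_1d^2$.
By \eqref{eq:cover}, it then suffices to find $c'>0$, depending on $\eta$,
with
\begin{equation}\label{eq:goal}
\log H_d(1)\geq\min\{u,(1-\eta)\nu d^2/2\}+c'd^2 .
\end{equation}
Let $k$ be the least degree of a nonzero section of norm at most $2$ that
vanishes on $Q$. Put $k_1=\lfloor(1-\eta/4)d\rfloor$.

Let $i<k$ and $i\leq k_1$. Then $B_i$ injects into $H^0(Q,L^i)$. As $Q$ has
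at most two points, some element of the short basis of $\Lambda_{d-i}$, or
some sum of two such elements, vanishes nowhere on $Q$. Multiplying by it
shows that
\begin{equation}\label{eq:inject}
H_d(e^{-\kappa\eta d/4})\geq\#B_i .
\end{equation}

If $k>k_1$, then \eqref{eq:goal} follows from \eqref{eq:inject} with
$i=k_1$, because $(1-\eta/4)^2>1-\eta/2$. If $k\leq k_1$ and
$\nu k^2\leq u$, then Proposition~\ref{prop:large} with $\tau=0$ gives
$\log H_d(1)\geq3u/2-o(d^2)$, which is again enough.

There remains the case $(\varepsilon_1/\nu)^{1/2}d\leq k\leq k_1$. Let
\[
c_2=\min\{1,\ \kappa\eta/4,\ (\varepsilon_1\nu)^{1/2}/\delta\},
\]
and choose $\tau\in[c_2d/2,c_2d]$ such that $T=e^\tau$ is an integer. Note
that $\delta\tau\leq\nu k$.

Given $\sigma\in B_d(T)$, round $\sigma/T$ to a lattice point $\sigma_1$.
Then $\sigma=\sigma_0+T\sigma_1$ with $\sigma_0,\sigma_1\in B_d(2)$. Fix such a
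decomposition for one representative of each class on $Q$. For
$h\in B_d(1/T)$, the restriction to $Q$ of
$(\sigma_0+Th,\ \sigma_1-h)\in B_d(3)^2$ determines $\sigma|_Q$, and then
$h|_Q$. So
\[
H_d(T)H_d(1/T)\leq H_d(3)^2\leq e^{O(d)}H_d(1)^2 .
\]
We bound $H_d(T)$ by Proposition~\ref{prop:large}, and $H_d(1/T)$ by
\eqref{eq:inject} with $i=k-1$. This gives
\[
2\log H_d(1)\geq2u-\frac{(\nu k-\delta\tau)^2}{2\nu}+\frac{\nu k^2}{2}-o(d^2)
\geq2u+\frac{\delta\tau k}{2}-o(d^2).
\]
Since $\tau k\gg_\eta d^2$, this proves \eqref{eq:goal}. \qed

\section{A uniformity estimate for pairs of small sections}\label{sec:tail}

In this section we prove Theorem~\ref{thm:tail}. Fix $M$, and put
$P=e^{\kappa d/4}$. Let $\eta\in(0,1/3)$ be a small constant, to be chosen
in \S\ref{sec:top} in terms of $X$ and $\Lb$. Put
$P'=e^{(1-\eta)\nu d^2/2}$.

\subsection{The primes up to $P$}

Whether $(s,t)$ is simple at $p$ depends only on $(s,t)$ modulo $p^2$. The
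estimates in this range follow the pattern of \cite{Po,Wa}.

\begin{lemma}\label{lem:local}
Let $d$ be large, let $p$ be any prime, and let $(s,t)$ be uniform in
$(\Lambda_d/p^2\Lambda_d)^2$.
\begin{itemize}
\item[\rm(a)] For $F\geq1$, the probability that $s$ and $t$ have a common
zero of degree at least $F$ on $X_{\F_p}$ is $O(p^{-F}+dp^{-c_1d})$.
\item[\rm(b)] The probability that $(s,t)$ is not simple at $p$ is
$O(p^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use Lemma~\ref{lem:points}. The points of degree $f\leq c_1d$
contribute $O(p^f\cdot p^{-2f})$. Each component of $X_{\F_p}$ has points of
arbitrarily large degree, so $s$ vanishes on some component with
probability $O(p^{-c_1d})$. Otherwise $s$ has at most $\delta d$ zeros on
$X_{\F_p}$. At each of those of degree greater than $c_1d$, the section $t$
vanishes with probability at most $p^{-c_1d}$.

(b) By (a) we need only consider the $O(p)$ points of degree $1$. Since
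$L^d$ is very ample, $\Lambda_d$ separates any two of them, and it surjects
onto $\OO_{X,x}/\mm_x^2$ for each of them. So two given points are both
common zeros with probability $p^{-4}$. Likewise, a given point $x$ is a
common zero at which $s,t$ fail to generate $\mm_x$ with probability
$O(p^{-3})$. Summing gives (b).
\end{proof}

By Lemma~\ref{lem:shift}(b), replacing the uniform distribution modulo
$p^2$ by that on $B_d^2$ costs $O(dP^3e^{-\kappa d})=o(1)$ in total for all
$p\leq P$. By Lemma~\ref{lem:local}(a) with $F=1$, the expected number of
primes $p\leq P$ whose fibre meets $V(s,t)$ is $O(\log d)$. Thus, outside
a set of pairs of proportion $O(1/M)+o(1)$:
\begin{equation}\label{eq:smallgood}
\begin{gathered}
(s,t)\text{ is simple at every }p\in(M,P],\\
\text{and }V(s,t)\text{ meets the fibres of at most }\sqrt d\text{ such primes.}
\end{gathered}
\end{equation}

By Proposition~\ref{prop:typical} we may now fix a typical $s$. It remains
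to show that only $o(\#B_d)$ sections $t$ satisfy \eqref{eq:smallgood} and
fail to be simple at some $p>P$, uniformly in $s$.

\subsection{The primes between $P$ and $P'$}

Let $x$ be a closed point above a prime $p>P$. Shift $t$ by the first
$\lfloor P\rfloor$ multiples of a short basis vector that does not vanish
at $x$. Lemma~\ref{lem:shift}(a) then shows that $t(x)=0$ with probability
$O(1/P)$. In particular we may assume that $t|_D\neq0$, so that
$N(s,t)\leq e^{\nu d^2}$ by (A4).

By Proposition~\ref{prop:typical}, only $O(d^3)$ points of $D$ lie above
primes dividing $\disc D$. So with probability $1-o(1)$, the section $t$
vanishes at none of those that lie above a prime $p>P$.

Now let $P<p\leq P'$ with $p\nmid\disc D$, so that $D$ is \'etale above $p$.
If $(s,t)$ is not simple at $p$, then $t$ vanishes on a subscheme
$Q\subset D$ above $p$ of one of three kinds: a point of degree at least
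$2$, a pair of points of degree $1$, or a point of degree $1$ taken with
multiplicity $2$. There are at most $n^2$ such subschemes, and each has
$u\geq\log p>\kappa d/4$. By \eqref{eq:HZ} and Theorem~\ref{thm:hilbert},
the probability that $t$ vanishes on $Q$ is
\[
\frac{Z_d(1)}{\#B_d}\leq\frac{\#B_d(1+1/d)}{\#B_d\cdot H_d(1/d)}\ll p^{-1-c}.
\]
The total contribution of these primes is $O_c(d^2P^{-c})=o(1)$.

\subsection{The primes beyond $P'$}\label{sec:top}

Let $\mathcal T$ be the set of $t\in B_d$ that satisfy
\eqref{eq:smallgood}, are nonzero on $D$, and have $p^2\mid N(s,t)$ for
some $p>P'$. We show that $\#\mathcal T=o(\#B_d)$.

Identify the pullback of $L^d$ to $\Spec\OO_K$ with a fractional ideal
$\mathfrak a$. This gives a map $\Lambda_d\to\mathfrak a$, whose kernel
is $\Z s$. For $t|_D\neq0$, the integral ideal $[t]=t\mathfrak a^{-1}$ has
norm $N(s,t)$. For $t\in\mathcal T$, let $\zz(t)$ be the part of $[t]$
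prime to $p$. Since $\eta<1/3$, we have
\[
N(s,t)=p^2\,\mathrm N\zz(t),\qquad\mathrm N\zz(t)\leq e^{\eta\nu d^2}.
\]

\emph{Step 1: short directions.} Fix an ideal $\zz$ that occurs in this
way. The short basis gives $\#B_d(e^{-\kappa d/2})\geq e^{\kappa\delta d^2/2}$.
Choose $\eta$ with $\eta\nu\leq\kappa\delta/4$. By the pigeonhole principle,
at least $e^{\kappa\delta d^2/4}$ elements of $B_d(2e^{-\kappa d/2})$ map into
$\zz\mathfrak a$.

By the lower bound for norms in (A4), a sublattice of rank $2$ has only
$e^{O(d)}$ elements in $B_d$. So among these sections we may choose
$v_1,v_2$, depending only on $s$ and $\zz$, such that $s,v_1,v_2$ are
linearly independent. For each $t\in\mathcal T$ with $\zz(t)=\zz$, at least
one of $t/v_1,\,t/v_2\in K$ is irrational. Let $\mathcal T_{\zz,i}$ be the
set of those $t$ for which $t/v_i\notin\Q$.

\emph{Step 2: sieving on a line.} Let $v=v_i\prod_{p\leq M}p$. Consider the
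map
\begin{equation}\label{eq:line}
(t,h)\longmapsto t'=t+hv\qquad
(t\in\mathcal T_{\zz,i},\ h\in\Z,\ 1\leq h\leq P).
\end{equation}
Its image lies in $B_d(1+1/d)$. We claim that its fibres have
$O(\sqrt P\log P)$ elements.

Fix $t'$ in the image. By (T2), the irrational element $t'/v$ generates
$K$. Hence
\[
G(h)=\mathrm N_{K/\Q}(t'-hv)/\mathrm N\mathfrak a\in\Z[h]
\]
is separable of degree $n$. By (A4) and interpolation at $h=0,\dots,n$, its
coefficients are at most $e^{O(d^2)}$ in absolute value. If
$t'-hv\in\mathcal T_{\zz,i}$, then one of $\pm\mathrm N\zz\cdot G(h)$ is a
square. Fix the sign.

Consider the primes $q$ with $100n^2\leq q\leq\sqrt P$ that divide neither
$\mathrm N\zz$ nor the leading coefficient or discriminant of $G$. Only
$O(d^3)$ primes are excluded, so there are $\gg\sqrt P/\log P$ of them.
Weil's bound gives $|\sum_{h\bmod q}(G(h)/q)|\leq n\sqrt q$ for the Legendre
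symbol. So for each such $q$, at least $q/4$ classes of $h$ are forbidden.

By the large sieve \cite[Ch.~7]{IK}, a set of integers in $[1,P]$ that omits
a quarter of the classes modulo each of $S$ primes $q\leq\sqrt P$ has
$O(P/S)$ elements. This proves the claim. Summing over $\zz$ and $i$, we
get
\begin{equation}\label{eq:pairs}
\#\mathcal T\ll\frac{\log P}{\sqrt P}\cdot
\#\{(t',\zz):t'\text{ arises from }\zz\text{ in }\eqref{eq:line}\}.
\end{equation}

\emph{Step 3: recovering the ideal.} Fix $t'$. The ideal $\zz$ divides
$[t']$, which has norm at most $e^{\nu d^2+O(1)}$. We count the
possibilities for three parts of $\zz$.

Above the primes $p\leq M$, the valuations of $v$ exceed those of $t$. So
$\zz$ agrees there with $[t']$ and is determined.

Above the primes in $(M,P]$, condition \eqref{eq:smallgood} shows that $\zz$
is a product of at most $\sqrt d$ of the $O(d^2)$ prime factors of $[t']$.
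This leaves $e^{O(\sqrt d\log d)}$ choices.

Above the primes $p>P$, the ideal $[t']$ has at most $C_1d$ prime factors
counted with multiplicity, where $C_1=5\nu/\kappa$. The ideal $\zz$ has at
most $\eta C_1d$. This leaves at most $\exp(C_1d\,\eta\log(e/\eta))$
choices, which is at most $P^{1/8}$ when $\eta$ is small enough.

Hence each $t'$ occurs with at most $P^{1/4}$ ideals $\zz$. By
\eqref{eq:pairs},
\[
\#\mathcal T\ll P^{-1/4}(\log P)\,\#B_d(1+1/d)=o(\#B_d).
\]
This completes the proof of Theorem~\ref{thm:tail}. \qed

\section{Proof of the main theorems}\label{sec:main}

Fix $M$ and $F$. Let $\mathcal S$ be the finite set of closed points of
degree less than $F$ above the primes $p\leq M$. By Serre vanishing,
$\Lambda_d$ surjects onto $\prod_{x\in\mathcal S}\OO_{X,x}/\mm_x^2$ for
large $d$. By Lemma~\ref{lem:shift}(b), the images of $s$ and $t$ in these
rings therefore become uniform and independent as $d\to\infty$.

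Since $X$ is regular, $\mm_x/\mm_x^2$ has dimension $2$ over $k(x)$. In the
limit, the point $x$ thus lies outside $V(s,t)$ with probability
$1-q_x^{-2}$. It is an isolated reduced point of $V(s,t)$ with probability
\[
q_x^{-2}(1-q_x^{-1})(1-q_x^{-2}).
\]
The sum of these two numbers is $1-q_x^{-3}-q_x^{-4}+q_x^{-5}$.

By Lemma~\ref{lem:local}(a), the limiting probability of a common zero of
degree at least $F$ above some $p\leq M$ is $O(M2^{-F})$. Letting
$F\to\infty$, we obtain two conclusions. First, the pairs for which $s,t$
generate $\mm_x$ at every common zero $x$ above the primes $p\leq M$ have
density
\[
\prod_{p\leq M}\ \prod_{x\mid p}\bigl(1-q_x^{-3}-q_x^{-4}+q_x^{-5}\bigr).
\]
Second, the pairs that are simple at all $p\leq M$ have density
$\prod_{p\leq M}\lambda_X(p)$.

The scheme $V(s,t)$ is finite and regular exactly when $s,t$ generate
$\mm_x$ at each of its closed points. This holds above every prime at which
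$(s,t)$ is simple. Also, $V(s,t)$ is finite of squarefree order exactly
when $(s,t)$ is simple at every prime. By Theorem~\ref{thm:tail}, imposing
the conditions at the primes $p>M$ changes either proportion by
$O(1/M)+o(1)$. Letting $M\to\infty$ gives the densities in
Theorems~\ref{thm:regular} and~\ref{thm:squarefree}.

All the local factors are positive. The sum $\sum_xq_x^{-3}$ converges by
Lemma~\ref{lem:points}(a), and $\lambda_X(p)=1-O(p^{-2})$ by
Lemma~\ref{lem:local}(b). So both products are positive, and the two
theorems are proved.

Finally, take $X=\PP^1_\Z$ and $L=\OO(1)$, with the Fubini--Study norm
divided by $C$. This bundle is ample, and $B_d$ is the set of forms in
Corollary~\ref{cor:res}. If $V(f_1,f_2)$ is finite, then
$N(f_1,f_2)=|\mathrm{Res}(f_1,f_2)|$, by Sylvester's formula. Otherwise the
resultant is zero or both forms are divisible by a prime, and it is not
squarefree. Since $\#X(\F_p)=p+1$ and
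$\prod_{x\mid p}(1-q_x^{-2})=(1-p^{-1})(1-p^{-2})$,
Corollary~\ref{cor:res} follows from Theorem~\ref{thm:squarefree}. \qed

\end{document}
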